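\documentclass[a4paper,10pt]{report}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Eff}{\mathbf{Eff}}
\newcommand{\Lop}{\mathbf{Lop}}
\newcommand{\PPN}{\mathrm{PP}\N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\defn}{\textbf}

\title{Heyting Algebras of Subtoposes\\ of the Effective Topos}
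\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Introduction}

Hyland's effective topos $\Eff$ \cite{hyl82} is the topos of Kleene's number realizability.
Its subtoposes correspond, order-reversingly, to its local operators (Lawvere-Tierney topologies), and these form a Heyting algebra $\Lop(\Eff)$.
One can read a local operator as a problem that is handed to an oracle, and the order as reducibility of problems.
So $\Lop(\Eff)$ is a calculus of problems in the spirit of Kolmogorov \cite{kol32}.
In this paper we determine the propositional logic of this calculus.

For the best known calculus of problems, the Medvedev lattice \cite{med55}, the corresponding question has a long history.
Its logic is that of the weak excluded middle, and its finite subalgebras were characterized by Sorbi \cite{sor91}.
To obtain intuitionistic logic one has to pass to a well-chosen factor \cite{skv88,kuy14}, and other factors give other logics \cite{st08}.
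In the introduction of \cite{lvo13}, Lee and van Oosten observe that $\Lop(\Eff)$ resembles the dual of the Medvedev lattice, recall the work on the logic of the latter, and propose the comparison of the two as a research project.

As far as we know, the logic of $\Lop(\Eff)$ has not been determined.
The closest earlier results concern its order.
\begin{itemize}
\item The Turing degrees embed in it \cite{hyl82}, and they also embed backwards \cite{am26}.
\item There are infinitely many basic local operators \cite{lee11,lvo13}, and the poset $\mathrm{P}(\omega)/\mathrm{Fin}$ embeds \cite{kn26}.
\item There is no minimal local operator above $\id$ \cite{kih21}.
\end{itemize}
To refute a propositional formula one must in addition compute implications, and an implication is defined by quantifying over \emph{all} local operators.

Call a Heyting algebra \emph{well-connected} if its top element is join-prime.
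We prove the following.
\begin{itemize}
\item A countable Heyting algebra embeds in $\Lop(\Eff)$ if and only if it is well-connected. (Theorem \ref{thm:upper})
\item The same holds for the local operators of every subtopos in a large class, which includes the Turing degree subtoposes, the Lifschitz subtopos, the example of Pitts and Lee's example $\mathcal{O}^\omega$. (Theorem \ref{thm:upper})
\item Every finite well-connected Heyting algebra embeds in every non-trivial initial segment of $\Lop(\Eff)$. (Theorem \ref{thm:lower})
\item Hence the logic of each of these algebras is exactly intuitionistic propositional logic. In particular, no factor of $\Lop(\Eff)$ has to be taken. (Corollary \ref{cor:logic})
\item The universal theory of the Heyting algebra $\Lop(\Eff)$ is decidable. (Corollary \ref{cor:universal})
\end{itemize}

Our tool is the method of \emph{sights} of Lee \cite{lee11}, developed further in \cite{lvo13}.
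It presents a reduction between local operators as one strategy together with a family of well-founded trees, and it draws conclusions from the nodes that two such trees have in common.
There the method serves mainly to refute inequalities; here we use it to compute implications.
We arrange secret \emph{keys} along a well-founded tree, and consider oracles that lead from one key to a later one.
A reduction which cannot obtain the next key from its oracle has to guess it.
Intersecting two sights removes the guesses, and what remains is a solution of the problem we are after.

Several ingredients are classical.
Approximating a Heyting algebra by finite sublattices goes back to McKinsey and Tarski \cite{mt46}.
Trees whose children are labelled cyclically are familiar from the modal logic of ordinals \cite{bla90}.
Numbers from which all earlier data can be recovered occur in the retraceable sets of Dekker and Myhill \cite{dm58}.
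Lemma \ref{lem:cone} is the usual cone avoidance argument.

There are two chapters.
Chapter 1 collects what we need about local operators and sights.
Chapter 2 contains the construction and the results.

\subsection*{Prerequisites}
We assume elementary recursion theory and the basics of Heyting algebras.
Topos theory enters only through the known results quoted in Proposition \ref{prop:known}.

\chapter*{Preliminaries}

\paragraph{Numbers and sequences}
\begin{itemize}
\item Finite objects are identified with their codes, and $\la\,\cdot\,,\cdot\,\ra$ is the coding of pairs.
For $A,B\subseteq\N$ we put $A\vee B=\{\la 0,a\ra\mid a\in A\}\cup\{\la 1,b\ra\mid b\in B\}$.
\item $\N^*$ is the set of finite sequences in $\N$.
We write $\sigma\preceq\tau$ if $\tau$ extends $\sigma$, and $\sigma i$ for $\sigma$ with the number $i$ appended.
\item If $\sigma$ and $\tau$ are $\preceq$-incomparable, and at the first place where they differ $\sigma$ has the smaller entry, then $\sigma$ is \defn{left} of $\tau$ and $\tau$ is \defn{right} of $\sigma$.
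In the \defn{lexicographic order}, $\sigma$ precedes $\tau$ if $\sigma\prec\tau$ or $\sigma$ is left of $\tau$.
\item A \defn{tree} is a non-empty subset $S\subseteq\N^*$ closed under initial segments.
We put $\Out_S(s)=\{i\mid si\in S\}$.
\end{itemize}

\paragraph{Heyting algebras}
\begin{itemize}
\item Homomorphisms and embeddings preserve $\wedge,\vee,\to,0,1$.
A homomorphism is injective as soon as it sends only $1$ to the top element.
\item An interval $[x,y]$ of a Heyting algebra is again a Heyting algebra.
The interval $[x,1]$ has the same $\wedge,\vee,\to$ as the whole algebra, and $z\mapsto z\wedge y$ is a homomorphism $[x,1]\to[x,y]$.
\item A Heyting algebra is \defn{well-connected} if $0\neq1$, and $a\vee b=1$ implies $a=1$ or $b=1$.
\item The \defn{logic} of a Heyting algebra is the set of propositional formulas that have the value $1$ under every assignment.
It contains intuitionistic propositional logic IPC.
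Every formula outside IPC fails in a finite rooted Kripke frame \cite{cz97}, hence in a finite well-connected Heyting algebra.
\end{itemize}

\chapter{Local operators and sights}

\section{Representation of $\Lop(\Eff)$}

\begin{definition}
An \defn{oracle} is a function $\theta:\N\to\PPN$, where $\PPN$ is the set of collections of subsets of $\N$.
A \defn{strategy} is a partial function $u:\N^*\rightharpoonup\N$, not necessarily computable.
We read $u(s)=\la0,y\ra$ as `after the answers $s$, output $y$', and $u(s)=\la1,n\ra$ as `after the answers $s$, ask the question $n$'.

We identify a \defn{sight} with its set of nodes, which is a well-founded tree.
Given $p\subseteq\N$, a sight $S$ is \defn{$(u,\theta,p)$-supporting} if for every $s\in S$,
\begin{itemize}
\item either $u(s)=\la0,y\ra$ with $y\in p$, and $\Out_S(s)=\emptyset$,
\item or $u(s)=\la1,n\ra$ and $\Out_S(s)\in\theta(n)$.
\end{itemize}
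If there is such a sight, we say that $u$ \defn{wins $p$ with $\theta$}.
A family $(u_n)_{n\in\N}$ of strategies is \defn{computable} if $(n,s)\mapsto u_n(s)$ is partial computable.
\end{definition}

Thus a sight specifies, at each question $n$, from which member of $\theta(n)$ the answer will come.
The strategy is not told which member this is.

\begin{proposition}\label{prop:known}
Every oracle $\theta$ determines a local operator $\lo_\theta$ on $\Eff$, and every local operator is of this form.
Moreover:
\begin{itemize}
\item[(a)] $\lo_\theta\leq\lo_\zeta$ if and only if there is a computable family $(u_n)$ such that, for all $n$ and all $A\in\theta(n)$, the strategy $u_n$ wins $A$ with $\zeta$.
\item[(b)] $\Lop(\Eff)$ is a Heyting algebra. Meets and joins are given by the oracles
\begin{gather*}
(\theta\sqcap\zeta)(\la m,n\ra)=\{A\vee B\mid A\in\theta(m),\ B\in\zeta(n)\},\\
(\theta\sqcup\zeta)(\la0,n\ra)=\theta(n),\qquad(\theta\sqcup\zeta)(\la1,n\ra)=\zeta(n),
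\end{gather*}
with value $\emptyset$ at all other numbers. The bottom element $\id$ is given by the oracle with constant value $\emptyset$.
\item[(c)] $\lo_\theta$ is the top element $\top$ if and only if $\emptyset\in\theta(n)$ for some $n$.
\end{itemize}
\end{proposition}

\begin{proof}
For the representation and (a), see \cite[\S\S3.1--3.2]{lee11} or \cite[\S\S2 and 4]{lvo13}.
For the Heyting structure and the meets, see \cite[Proposition 1.1]{lvo13} and \cite[\S3.1]{lee11}.
The join and the bottom element can be read off from (a).
For (c), see \cite[\S3.3]{lee11} or \cite[Proposition 3.1]{lvo13}.
\end{proof}

From now on we write $\theta$ for $\lo_\theta$, and $\theta\cong\zeta$ if the two oracles give the same local operator.
The interval $[\beta,\top]$ is the Heyting algebra of local operators of the subtopos given by $\beta$.

\begin{corollary}\label{cor:wc}
If $\beta\not\cong\top$, then $[\beta,\top]$ is well-connected.
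\end{corollary}

\begin{proof}
By (b) and (c).
\end{proof}

\section{More on sights: intersections}

For an oracle $\theta$, put $\theta^{(2)}(n)=\{A\cap B\mid A,B\in\theta(n)\}$.
Note that $\theta(n)\subseteq\theta^{(2)}(n)$.
The next lemma is a variant of the intersection arguments of \cite[\S3.5]{lee11}.

\begin{lemma}\label{lem:intersection}
If a strategy $u$ wins both $p$ and $q$ with $\theta$, then it wins $p\cap q$ with $\theta^{(2)}$.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be supporting sights for $p$ and for $q$.
Then $S\cap S'$ is a well-founded tree.
Let $s\in S\cap S'$.
If $u(s)=\la0,y\ra$, then $y\in p\cap q$ and $s$ has no successors.
If $u(s)=\la1,n\ra$, then $\Out_{S\cap S'}(s)=\Out_S(s)\cap\Out_{S'}(s)\in\theta^{(2)}(n)$.
\end{proof}

\begin{definition}
An oracle $\beta$ is \defn{amplifiable} if $\beta\not\cong\top$ and $\beta^{(2)}\leq\beta$.
\end{definition}

By the Lemma, $\theta\leq\zeta$ implies $\theta^{(2)}\leq\zeta^{(2)}$.
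So amplifiability depends only on the local operator.

\begin{example}
The following are amplifiable. (A single collection is regarded as a constant oracle.)
\begin{itemize}
\item Every $\beta\not\cong\top$ such that each $\beta(n)$ has at most one member.
This covers $\id$, the Lifschitz operator \cite[\S3]{lvo13}, and the Turing degree operators $\rho_X(n)=\{\{\chi_X(n)\}\}$ for $X\subseteq\N$.
\item Every proper filter on $\N$.
The cofinite filter gives the example of Pitts \cite{pit81}.
\item The collection $\mathcal{O}^\omega$ of cosingletons.
Indeed, the intersection of two cosingletons contains the complement of a two-element set, and these complements give the same local operator as $\mathcal{O}^\omega$ \cite[\S3.5]{lee11}.
\end{itemize}
\end{example}

\chapter{Subalgebras of $\Lop(\Eff)$}

In Sections 2.1--2.4 we fix a countable well-connected Heyting algebra $H=\{h_0,h_1,\ldots\}$, where repetitions are allowed, and an amplifiable oracle $\beta$.

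\section{The tree of a Heyting algebra}

Let $D_m$ be the sublattice of $H$ generated by $0,1,h_0,\ldots,h_m$.
It is finite and distributive.
Let $I_m$ be its set of (non-zero) join-irreducible elements.
Every element of $D_m$ is a join of elements of $I_m$, and every element of $I_m$ is join-prime in $D_m$.

\begin{construction}
List the pairs $(m,j)$ with $j\in I_m$ as $(m_i,j_i)_{i\in\N}$, in such a way that $m_0\leq m_1\leq\cdots$.
We define a tree $T$ and a labelling $\lambda:T\to H\setminus\{0\}$.
\begin{itemize}
\item The root $()$ has label $1$. Its children are the sequences $(i)$, with $\lambda((i))=j_i$.
\item A node $\sigma$ with first entry $i$ is said to have \defn{stage} $m_i$; its label will lie in $I_{m_i}$.
If $\lambda(\sigma)$ is minimal in $I_{m_i}$, then $\sigma$ is a leaf.
Otherwise all of $\sigma0,\sigma1,\ldots$ are nodes, and their labels run cyclically through the elements of $I_{m_i}$ strictly below $\lambda(\sigma)$.
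\end{itemize}
The nodes with a given first entry have bounded length.
Hence $T$ is well-founded, and the lexicographic order is a well-order on $T$.

For $a\in H$ we put
$$U_a=\{\sigma\in T\mid\lambda(\sigma)\leq a\}.$$
Every node that extends a member of $U_a$ is in $U_a$.
The root is in $U_a$ only if $a=1$.
\end{construction}

\begin{lemma}\label{lem:witness}
Let $a,b\in H$ and $\sigma\in T\setminus U_{a\to b}$.
Suppose that $\sigma$ is the root, or that $\sigma$ has a stage $m$ with $a,b\in D_m$.
Then $\sigma\in U_a\setminus U_b$, or infinitely many children of $\sigma$ are in $U_a\setminus U_b$.
\end{lemma}

\begin{proof}
If $\sigma$ is the root, then $a\not\leq b$.
So for every $m$ with $a\in D_m$ there is $j\in I_m$ with $j\leq a$ and $j\not\leq b$.
This gives infinitely many children in $U_a\setminus U_b$.

In the other case $\lambda(\sigma)\wedge a$ lies in $D_m$ and is not below $b$.
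So there is $j\in I_m$ with $j\leq\lambda(\sigma)\wedge a$ and $j\not\leq b$.
Either $j=\lambda(\sigma)$, or $j$ is the label of infinitely many children of $\sigma$.
\end{proof}

\section{Keys, and the oracles $\xi_a$}

For $\sigma\in\N^*$, let $\wt(\sigma)$ be the sum of its entries, and let $\bar\sigma$ be $\sigma$ followed by infinitely many zeros.
For $\sigma\in T$ put
$$B(\sigma)=\{\tau\in T\mid\wt(\tau)\leq\wt(\sigma),\text{ and }\bar\tau\leq\bar\sigma\text{ lexicographically}\}.$$
This set is finite, and $\tau\in B(\sigma)$ implies $B(\tau)\subseteq B(\sigma)$.
It contains all initial segments of $\sigma$, the node $\sigma0$ if that exists, and every node left of $\sigma$ whose weight is at most $\wt(\sigma)$.
It contains no node right of $\sigma$.

\begin{construction}
For $i\in\N$, let $d_i$ be a table which lists, for each $i'\leq i$, the number $m=m_{i'}$, a copy of the finite poset $I_m$ with $j_{i'}$ marked, and the relations $j\leq h_k$ for $j\in I_m$ and $k\leq m$.
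The cyclic orders above are taken from these copies.
So $d_i$ describes the part of $T$ with first entry at most $i$.

Given a function $\pi:T\to\N$, the \defn{key} of $\sigma\in T$ is the code
$$\key(\sigma)=\la\sigma,\ d_i,\ \pi|_{B(\sigma)}\ra,$$
where $i$ is the first entry of $\bar\sigma$.
A \defn{would-be key} of $\sigma$ is its key with respect to some function $\pi':T\to\N$.
Its \defn{entry} at $\tau\in B(\sigma)$ is $\pi'(\tau)$.
Keys have the following properties.
\begin{itemize}
\item[(K1)] From $\key(\sigma)$ one can compute $\sigma$, whether $\sigma$ is a leaf, the set $B(\sigma)$, and $\key(\tau)$ for all $\tau\in B(\sigma)$.
\item[(K2)] For each fixed $a\in H$, one can decide from $\key(\sigma)$ whether $\sigma\in U_a$.
\end{itemize}
\end{construction}

\begin{proof}
(K1) holds because $B(\tau)\subseteq B(\sigma)$, and $d_i$ includes $d_{i'}$ for $i'\leq i$.
For (K2), let $a=h_k$.
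If $\sigma$ has stage at least $k$, the answer is in the table.
The remaining nodes carry only finitely many labels, for which the answers can be built into the algorithm.
\end{proof}

\begin{definition}
For $\sigma\in T$ put
$$\Sol(\sigma)=\{\key(\tau)\mid\tau\in T\text{ is right of }\sigma\}.$$
This set is empty if and only if $\sigma$ is the root.
For $a\in H$, the oracle $\xi_a$ is defined by
$$\xi_a(\key(\sigma))=\{\Sol(\sigma)\}\qquad\text{for }\sigma\in U_a,$$
and has value $\emptyset$ at all other numbers.
\end{definition}

So $\xi_a$ lets one step over a node of $U_a$, provided one holds its key.
The lattice operations are preserved for every choice of $\pi$.

\begin{proposition}\label{prop:lattice}
We have $\xi_0\cong\id$, and $\xi_a\cong\top$ if and only if $a=1$.
For all $a,b\in H$,
$$\xi_{a\wedge b}\cong\xi_a\sqcap\xi_b\qquad\text{and}\qquad\xi_{a\vee b}\cong\xi_a\sqcup\xi_b.$$
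\end{proposition}

\begin{proof}
The first sentence follows from $U_0=\emptyset$ and Proposition \ref{prop:known}(c).
If $a\leq b$, then $U_a\subseteq U_b$, so $\xi_a\leq\xi_b$.
Two inequalities remain.

\emph{We show $\xi_a\sqcap\xi_b\leq\xi_{a\wedge b}$.}
Given the keys of $\sigma\in U_a$ and $\tau\in U_b$, we must produce an element of $\Sol(\sigma)\vee\Sol(\tau)$.
If $\tau$ is right of $\sigma$, output $\la0,\key(\tau)\ra$.
If $\sigma\preceq\tau$, then $\tau\in U_a\cap U_b=U_{a\wedge b}$; ask the question $\key(\tau)$, and output $\la1,k\ra$, where $k$ is the answer.
The other two cases are symmetric.

\emph{We show $\xi_{a\vee b}\leq\xi_a\sqcup\xi_b$.}
If $a\vee b=1$, then $a=1$ or $b=1$, so the right-hand side is $\top$.
Otherwise fix $i$ with $a,b\in D_{m_i}$, and let the key of some $\sigma\in U_{a\vee b}$ be given.
Then $\sigma$ is not the root.
If its first entry is less than $i$, output the fixed number $\key((i))$.
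If not, then $\lambda(\sigma)$ is join-prime in a lattice $D_m$ containing $a$ and $b$, so $\sigma\in U_a$ or $\sigma\in U_b$.
By (K2) we can find out which, and we pass the question on to the corresponding oracle.
\end{proof}

\section{Timid strategies, and the choice of $\pi$}

Let $u=(u_k)_{k\in\N}$ be a computable family of strategies, meant for an oracle of the form $\xi_b\sqcup\beta$.
We are going to answer its questions to $\xi_b$ ourselves, with keys that do not lead past a given node.

\begin{construction}
Let $\tau\in T$.
The \defn{timid strategy} $u^\tau$ is a strategy for $\beta$ that simulates $u_{\key(\tau)}$ as follows.
\begin{itemize}
\item A question $\la1,n\ra$ is passed on as the question $n$, and the answer is passed back.
\item On a question $\la0,k\ra$, read the first component of $k$ as a sequence $\nu$.
  \begin{itemize}
  \item If $\nu$ is left of $\tau$, supply the answer $\key(\tau)$.
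  \item If $\tau$ is not a leaf and $\tau l\preceq\nu$, supply the answer $\key(\tau l')$, where $l'=l+1$.
  \item In all other cases, stop with output $\la1,k\ra$.
  \end{itemize}
\item If the simulated strategy gives an output, give the same output.
\end{itemize}
The strategy $u^\tau$ can be carried out effectively from the keys of $\tau$ and its children.
In particular, it depends only on the values of $\pi$ at nodes that are not right of $\tau$.
\end{construction}

\begin{lemma}\label{lem:timid}
Let $\tau\in T\setminus U_b$ and $A\subseteq\N$.
If $u_{\key(\tau)}$ wins $A\vee\Sol(\tau)$ with $\xi_b\sqcup\beta$, then $u^\tau$ wins $A\vee\Sol(\tau)$ with $\beta$.
\end{lemma}

\begin{proof}
Take a supporting sight $S$.
At a node of $S$, a question to $\xi_b$ is the key of some $\nu\in U_b$, and the successors of that node are indexed by $\Sol(\nu)$.
As $\tau\notin U_b$, we do not have $\nu\preceq\tau$.
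If $\nu$ is left of $\tau$ or properly extends $\tau$, the answer supplied by $u^\tau$ lies in $\Sol(\nu)$, so the simulation stays in $S$.
If $\nu$ is right of $\tau$, then $u^\tau$ outputs $\la1,\key(\nu)\ra$, which is in $A\vee\Sol(\tau)$.

Consider the nodes of $S$ that are reached when the questions to $\xi_b$ are treated in this way, and delete the supplied answers from these sequences.
Since $S$ is well-founded, only finitely many answers are supplied in a row, and the resulting tree is well-founded.
It is a $(u^\tau,\beta,A\vee\Sol(\tau))$-supporting sight.
\end{proof}

An output of $u^\tau$ in $\{1\}\times\Sol(\tau)$ contains values of $\pi$ which $u^\tau$ was never given.
We now arrange that some of these guesses can be avoided.

\begin{definition}
Let $\tau=\sigma i\in T$, and let $\tau^+$ be the next child of $\sigma$.
If $\nu\in T$ extends $\sigma$ and is right of $\tau$, then $\tau^+\in B(\nu)$.
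For $v\in\N$, let $C_v$ be the set of all numbers \emph{except} the numbers $\la1,k\ra$ in which $k$ is a would-be key of such a $\nu$ whose entry at $\tau^+$ differs from $v$.
Put
$$V(u,\tau)=\{v\in\N\mid u^\tau\text{ wins }C_v\text{ with }\beta\}.$$
We say that $\pi$ \defn{defeats $u$ at $\tau$} if $V(u,\tau)\neq\{\pi(\tau^+)\}$.
\end{definition}

\begin{lemma}\label{lem:defeat}
Suppose that $\pi$ defeats $u$ at $\tau=\sigma i$.
If $u^\tau$ wins $A\vee\Sol(\tau)$ with $\beta$, then it wins $A\vee\Sol(\sigma)$ with $\beta^{(2)}$.
\end{lemma}

\begin{proof}
We have $A\vee\Sol(\tau)\subseteq C_{\pi(\tau^+)}$, so $\pi(\tau^+)\in V(u,\tau)$.
Hence $V(u,\tau)$ also contains some $v\neq\pi(\tau^+)$.
By Lemma \ref{lem:intersection}, $u^\tau$ wins $(A\vee\Sol(\tau))\cap C_v$ with $\beta^{(2)}$.

Let $\la1,\key(\nu)\ra$ be in this set.
Then $\nu$ is right of $\tau$.
It does not extend $\sigma$, for otherwise the entry of $\key(\nu)$ at $\tau^+$ would be $\pi(\tau^+)\neq v$.
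So $\nu$ is right of $\sigma$.
Therefore the set is included in $A\vee\Sol(\sigma)$.
\end{proof}

\begin{definition}
A \defn{requirement} is a tuple $(u,a,b,\sigma)$, where $u$ is a computable family of strategies, $a,b\in H$, and $\sigma\in T$ has infinitely many children in $U_a\setminus U_b$.
The function $\pi$ \defn{meets} it if $\pi$ defeats $u$ at one of these children.
We call $\pi$ \defn{good} if it meets every requirement.
\end{definition}

\begin{proposition}\label{prop:good}
There is a good $\pi$.
If $\beta=\rho_X$ for some $X\subseteq\N$, the good functions are comeager in $\N^T$.
\end{proposition}

\begin{proof}
There are countably many requirements, and each has infinitely many children to choose from.
So we can assign to each requirement $(u,a,b,\sigma)$ a child $\tau\in U_a\setminus U_b$ of $\sigma$, using no node twice.
Define $\pi$ by recursion on the lexicographic well-order of $T$.
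Suppose that we have reached $\tau^+$, where $\tau$ is assigned to a requirement with family $u$.
All nodes that are not right of $\tau$ precede $\tau^+$, so $V(u,\tau)$ is already determined.
Choose $\pi(\tau^+)$ with $V(u,\tau)\neq\{\pi(\tau^+)\}$.
At all other nodes, let $\pi$ be $0$.
This $\pi$ is good.

Now let $\beta=\rho_X$.
Let a requirement $(u,a,b,\sigma)$ and a finite partial function $p:T\rightharpoonup\N$ be given.
We find a finite extension of $p$ all of whose total extensions meet the requirement.
Choose a child $\tau\in U_a\setminus U_b$ of $\sigma$ such that $p(\tau^+)$ is undefined.
Every question to $\rho_X$ has exactly one answer, so $u^\tau$ has a single run.

If this run gives no output for any $\pi\supseteq p$, then $V(u,\tau)=\emptyset$ for all $\pi\supseteq p$, and $p$ itself will do.
Otherwise choose $\pi\supseteq p$ for which it gives an output $y$, and extend $p$ by the finitely many values of $\pi$ that the run uses.
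The value at $\tau^+$ is not among them.
For every total extension we now have $V(u,\tau)=\{v\mid y\in C_v\}$.
Extend once more, by a value $v$ at $\tau^+$ such that this set is not $\{v\}$.
\end{proof}

\section{Implication}

\begin{proposition}\label{prop:implication}
Let $\pi$ be good, let $a,b\in H$, and put $c=a\to b$.
For every oracle $\theta$,
$$\theta\sqcap\xi_a\leq\xi_b\sqcup\beta\qquad\text{implies}\qquad\theta\leq\xi_c\sqcup\beta.$$
\end{proposition}

\begin{proof}
If $c=1$ there is nothing to prove, so let $c\neq1$.
As $\beta$ is amplifiable, it suffices to show $\theta\leq\xi_c\sqcup\beta^{(2)}$.

The hypothesis provides, computably in $n$, a computable family $u=(u_k)$ such that $u_{\key(\tau)}$ wins $A\vee\Sol(\tau)$ with $\xi_b\sqcup\beta$, for all $A\in\theta(n)$ and $\tau\in U_a$.
We describe a strategy, computable uniformly in $n$, which wins every $A\in\theta(n)$ with $\xi_c\sqcup\beta^{(2)}$.

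\medskip
\textsc{Step 1.} \emph{The strategy.}
Fix $i_0$ with $a,b\in D_{m_{i_0}}$.
The strategy keeps a finite set $K$ of nodes, together with their keys.
At the start, $K$ consists of the root and the node $(i_0)$; these two keys are built in.
Then the following round is repeated.
\begin{enumerate}
\item For each $\sigma\in K$, add the nodes of $B(\sigma)$ to $K$.
\item For each $\sigma\in K\cap U_c$ not treated before, put the question $\key(\sigma)$ to $\xi_c$.
The answer is the key of a node; add that node to $K$.
\item For each $\tau\in K\cap(U_a\setminus U_b)$, advance the computation of $u^\tau$ by one step, unless it has finished.
Its questions are put to $\beta^{(2)}$.
If it needs the key of a child of $\tau$ that is not yet in $K$, it waits.
If it outputs $\la0,y\ra$, our strategy stops with output $y$.
If it outputs $\la1,k\ra$, add the node with key $k$ to $K$.
\end{enumerate}
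By (K1) and (K2), this is effective.

\medskip
\textsc{Step 2.} \emph{The sight.}
Fix $A\in\theta(n)$.
For each $\tau\in U_a\setminus U_b$ we choose a $(u^\tau,\beta^{(2)},A\vee\Sol(\tau))$-supporting sight $S_\tau$, which exists by Lemma \ref{lem:timid}.
If $\tau$ is a child of $\sigma$ and $\pi$ defeats $u$ at $\tau$, we moreover take $S_\tau$ to be $(u^\tau,\beta^{(2)},A\vee\Sol(\sigma))$-supporting.
This is possible by Lemma \ref{lem:defeat}.

Let $S$ be the tree of all finite sequences of answers to our strategy in which
\begin{itemize}
\item a question $\key(\sigma)$ to $\xi_c$ is answered by an element of $\Sol(\sigma)$, and
\item for each $\tau$, the answers given to $u^\tau$ form a node of $S_\tau$.
\end{itemize}
Along $S$, every number that the strategy stores as a key is a true key.
At each question, the set of permitted answers belongs to the collection that the oracle assigns to the question.
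Every output is in $A$.
So $S$ is a supporting sight for $A$, provided that no run along $S$ goes on for infinitely many rounds.

\medskip
\textsc{Step 3.} \emph{Consequences of an infinite run.}
Suppose, for contradiction, that there is such a run.
Let $K_\infty$ be the set of nodes that ever enter $K$.
Call a node \emph{passed} if some member of $K_\infty$ is right of it.
We have:
\begin{itemize}
\item[(i)] If $\sigma\in K_\infty$, then $B(\sigma)\subseteq K_\infty$.
\item[(ii)] Every $\sigma\in K_\infty\cap U_c$ is passed.
\item[(iii)] If $\tau\in K_\infty\cap(U_a\setminus U_b)$ and all children of $\tau$ are in $K_\infty$, then $\tau$ is passed.
If in addition $\tau$ is a child of $\sigma$ and $\pi$ defeats $u$ at $\tau$, then $\sigma$ is passed.
\end{itemize}
Items (i) and (ii) come from actions 1 and 2.
For (iii), note that $u^\tau$ never waits forever.
It moves along the well-founded tree $S_\tau$, so it reaches an output.
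Since the run is infinite, this output is of the form $\la1,k\ra$.
By the choice of $S_\tau$ we have $k\in\Sol(\tau)$, respectively $k\in\Sol(\sigma)$, and the node with key $k$ enters $K$.

\medskip
\textsc{Step 4.} \emph{The contradiction.}
The root is in $K_\infty$ and is not passed.
As $T$ is well-founded, there is $\sigma\in K_\infty$ which is not passed, while every proper extension of $\sigma$ in $K_\infty$ is passed.

We claim that every node extending $\sigma$ is in $K_\infty$.
This is clear if $\sigma$ is a leaf.
Otherwise $\sigma0\in K_\infty$ by (i).
If $\sigma i\in K_\infty$, then some $\nu\in K_\infty$ is right of $\sigma i$.
This $\nu$ is not right of $\sigma$, so it extends $\sigma i'$ for some $i'>i$, and $\sigma i'\in K_\infty$ by (i).
Thus infinitely many children of $\sigma$ are in $K_\infty$.
Any given node extending $\sigma$ lies in $B(\sigma i)$ for all large $i$, so the claim follows from (i).

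By (ii) we have $\sigma\notin U_c$.
All nodes with first entry less than $i_0$ are passed, so $\sigma$ is the root or has a stage $m$ with $a,b\in D_m$.
Hence Lemma \ref{lem:witness} applies, and there are two cases.

If $\sigma\in U_a\setminus U_b$, then $\sigma$ is passed, by the claim and the first part of (iii).
If infinitely many children of $\sigma$ are in $U_a\setminus U_b$, then $(u,a,b,\sigma)$ is a requirement.
As $\pi$ is good, it defeats $u$ at one of these children.
So $\sigma$ is passed, by the claim and the second part of (iii).
Both cases contradict the choice of $\sigma$.
\end{proof}

\begin{corollary}\label{cor:hom}
If $\pi$ is good, then $a\mapsto\xi_a\sqcup\beta$ is an embedding of Heyting algebras $H\to[\beta,\top]$.
\end{corollary}

\begin{proof}
Write $e(a)=\xi_a\sqcup\beta$.
By Proposition \ref{prop:lattice} and distributivity, $e$ preserves $0,1,\wedge,\vee$.
In particular $e(a\to b)\sqcap e(a)\leq e(b)$.
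Conversely, if $\theta\sqcap e(a)\leq e(b)$, then $\theta\sqcap\xi_a\leq\xi_b\sqcup\beta$, so $\theta\leq e(a\to b)$ by Proposition \ref{prop:implication}.
Hence $e$ preserves implication.
If $e(a)\cong\top$, then $\xi_a\cong\top$ by Proposition \ref{prop:known}(c), so $a=1$.
Therefore $e$ is injective.
\end{proof}

\section{The embedding theorems}

\subsection{Subtoposes of an amplifiable subtopos}

\begin{theorem}\label{thm:upper}
Let $\beta$ be amplifiable.
A countable Heyting algebra embeds in $[\beta,\top]$ if and only if it is well-connected.
In particular, this holds for $\Lop(\Eff)=[\id,\top]$.
\end{theorem}

\begin{proof}
`Only if' follows from Corollary \ref{cor:wc}.
`If' follows from Proposition \ref{prop:good} and Corollary \ref{cor:hom}.
\end{proof}

\subsection{Initial segments}

Next we replace $\top$ by an arbitrary upper bound.
With a Turing degree operator, a strategy has at most one supporting sight, which is a single path.
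So Proposition \ref{prop:known}(a) says that $\theta\leq\rho_Y$ if and only if some partial $Y$-computable function $g$ satisfies
\begin{equation}\label{eq:solve}
g(n)\in\textstyle\bigcap\theta(n)\qquad\text{for all $n$ with }\theta(n)\neq\emptyset.
\end{equation}
For a function $\pi$, we write $\rho_{X\oplus\pi}$ for the Turing degree operator of the join of $X$ with the graph of $\pi$.

\begin{lemma}\label{lem:cone}
Let $T\subseteq\N^*$ be $X$-computable, and suppose that $\theta\not\leq\rho_X$.
Then $\theta\not\leq\rho_{X\oplus\pi}$ for comeager many $\pi\in\N^T$.
\end{lemma}

\begin{proof}
For an oracle machine $\Phi$, let $G_\Phi$ be the set of $\pi$ such that $g=\Phi^{X\oplus\pi}$ satisfies \eqref{eq:solve}.
It suffices to show that $G_\Phi$ is nowhere dense.
Suppose that it is dense among the extensions of a finite function $p$.
Given $n$, search for a finite $q\supseteq p$ such that $\Phi^{X\oplus q}(n)$ halts, and let $g(n)$ be the result.
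If $\theta(n)\neq\emptyset$, the search succeeds, because $p$ has an extension in $G_\Phi$.
The result lies in $\bigcap\theta(n)$, because $q$ has an extension in $G_\Phi$.
So $g$ is an $X$-computable function satisfying \eqref{eq:solve}, a contradiction.
\end{proof}

Call $H$ \defn{$X$-computable} if it has an enumeration $h_0,h_1,\ldots$ for which equality and the operations are $X$-computable on the indices.
A finite algebra is $X$-computable for every $X$.

\begin{theorem}\label{thm:lower}
Let $X\subseteq\N$ and $\theta>\rho_X$.
Every $X$-computable well-connected Heyting algebra embeds in $[\rho_X,\theta]$.
In particular, every finite well-connected Heyting algebra embeds in $[\id,\theta]$ for every $\theta>\id$.
\end{theorem}

\begin{proof}
Carry out the construction with $\beta=\rho_X$, choosing the tables $d_i$, and hence $T$, to be $X$-computable.
By Proposition \ref{prop:good} and Lemma \ref{lem:cone}, there is a good $\pi$ with $\theta\not\leq\rho_{X\oplus\pi}$.
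By Corollary \ref{cor:hom}, the map
$$a\mapsto(\xi_a\sqcup\rho_X)\sqcap\theta$$
is a homomorphism $H\to[\rho_X,\theta]$.

Let $a\neq1$.
Every $\sigma\in U_a$ has a first entry $i$, and the number $\key((i+1))\in\Sol(\sigma)$ can be computed from $\sigma$ and $X\oplus\pi$.
So $\xi_a\sqcup\rho_X\leq\rho_{X\oplus\pi}$, whence $\theta\not\leq\xi_a\sqcup\rho_X$.
Thus only $1$ is sent to the top element $\theta$, and the homomorphism is injective.
For the last sentence take $X=\emptyset$, so that $\rho_X\cong\id$.
\end{proof}

The case of the three-element algebra is Kihara's theorem \cite{kih21} that there is no minimal local operator above $\id$.

\section{The logic of $\Lop(\Eff)$}

\begin{corollary}\label{cor:logic}
The logic of each of the following Heyting algebras is exactly IPC.
\begin{itemize}
\item[(a)] $\Lop(\Eff)$.
\item[(b)] $[\beta,\top]$, for every amplifiable $\beta$.
\item[(c)] $[\rho_X,\theta]$, for every $X\subseteq\N$ and every $\theta>\rho_X$.
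\end{itemize}
\end{corollary}

\begin{proof}
A formula outside IPC fails in a finite well-connected Heyting algebra.
By Theorems \ref{thm:upper} and \ref{thm:lower}, that algebra embeds in each of the algebras listed.
\end{proof}

\begin{corollary}\label{cor:universal}
Let $\beta$ be amplifiable.
A universal sentence in the language of Heyting algebras holds in $[\beta,\top]$ if and only if it holds in all finite well-connected Heyting algebras.
The set of these sentences is decidable.
\end{corollary}

\begin{proof}
If the sentence fails in a finite well-connected algebra, then it fails in $[\beta,\top]$ by Theorem \ref{thm:upper}.
Conversely, suppose that it fails in $[\beta,\top]$ under some assignment.
Let $D$ be the sublattice generated by $\beta$, $\top$ and the values of the $r$ subterms of the sentence.
Then $D$ is a Heyting algebra with at most $2^{2^r}$ elements, and it is well-connected by Corollary \ref{cor:wc}.
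If $x$, $y$ and $x\to y$ all lie in $D$, then $x\to y$ is also the implication in $D$.
So the sentence fails in $D$.
The bound on the size of $D$ gives decidability.
\end{proof}

Finally we return to the comparison proposed in \cite{lvo13}.
The dual of the Medvedev lattice is a well-connected Heyting algebra in which $\neg p\vee\neg\neg p$ is valid \cite{sor91}.

\begin{corollary}
Every countable Heyting subalgebra of the dual of the Medvedev lattice embeds in $\Lop(\Eff)$.
No non-trivial initial segment of $\Lop(\Eff)$ embeds, as a Heyting algebra, in the dual of the Medvedev lattice.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:upper}.
The second follows from Corollary \ref{cor:logic}(c), as $\neg p\vee\neg\neg p$ is not in IPC.
\end{proof}

Corollary \ref{cor:logic}(b) cannot hold for every $\beta$, since $[\neg\neg,\top]$ has two elements \cite{hyl82}.
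Our proof needs amplifiability to make use of Lemma \ref{lem:defeat}, and we do not know what happens without it.

\begin{openproblem}
Is the logic of $[\beta,\top]$ equal to IPC for every $\beta<\neg\neg$?
The finite collections $\mathcal{O}^\alpha_m$ of \cite{lee11} are the first cases to consider.
\end{openproblem}

\begin{openproblem}
What is the complexity of the full first-order theory of $\Lop(\Eff)$?
\end{openproblem}

\end{document}
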